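\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\E}{\mathbb{E}}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Small and Large Quasi-Kernels in\\ Transitive, Expanding, and Sparse Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{quasi-kernel} of a digraph is an independent set from which every vertex is at distance at most two.
Spiro's \emph{large quasi-kernel conjecture} asks for a quasi-kernel $Q$ with $|N^+[Q]|\ge n/2$.
The best known bound, due to Wang and Chen, is $\Omega(n^{3/4})$.
We prove the conjecture up to a factor $O(\log d)$ for all vertex-transitive digraphs of out-degree $d$.
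We prove it exactly for all digraphs whose second in-neighborhoods exceed the maximum degree by a factor of more than $2\log_2 n$.
For arbitrary digraphs of average out-degree $d$, we obtain the bound $n/d^{1/3+o(1)}$.

For the \emph{small quasi-kernel conjecture} of Erd\H{o}s and Sz\'ekely, we show that every source-free digraph of maximum out-degree $d$ has a quasi-kernel of size at most $n-n/d^{1/3+o(1)}$.
\end{abstract}

\section{Introduction}

All digraphs in this paper are finite and have no loops or parallel edges. Antiparallel edges are allowed.
For a vertex set $S$, let $N^+[S]$ consist of $S$ and the out-neighbors of its vertices, and put $N^+(S)=N^+[S]\setminus S$.
Define $N^-[S]$ and $N^-(S)$ in the same way using in-neighbors.
An independent set $Q$ is a \emph{quasi-kernel} of $D$ if $N^+[N^+[Q]]=V(D)$.
Chv\'atal and Lov\'asz~\cite{CL} prove that quasi-kernels always exist. Two conjectures ask how good they can be.

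\begin{conjecture}[Small Quasi-Kernel Conjecture~\cite{ES}]
An $n$-vertex digraph without sources has a quasi-kernel with at most $n/2$ vertices.
\end{conjecture}

\begin{conjecture}[Large Quasi-Kernel Conjecture~\cite{Spiro1}]
An $n$-vertex digraph has a quasi-kernel $Q$ such that $|N^+[Q]|\ge n/2$.
\end{conjecture}

The two are equivalent, by work of Spiro~\cite{Spiro1} and of Ai, Gutin, Liu and Meng~\cite{AGLM}.
Linear bounds are known only in special classes.
Kostochka, Luo and Shan~\cite{KLS} prove the small conjecture for digraphs that split into two kernel-perfect parts, and Nguyen, Scott and Seymour~\cite{NSS} prove it for split digraphs.
Ai, Liu and Peng~\cite{ALP} treat bounded dichromatic number, and Clow~\cite{Clow} treats digraphs without large induced out-stars.
For maximum out-degree $d$, these last two results give $|Q|\le n-\Omega(n/d)$.
See~\cite{survey} for a survey.

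For arbitrary digraphs, Rutschmann~\cite{Rut} shows $|N^+[Q]|\ge n^{2/3-o(1)}$ and $|Q|\le n-n^{2/3-o(1)}$.
Spiro~\cite{Spiro2} improves these bounds to $\Omega(n^{2/3})$ and $n-\Omega(n^{3/4})$.
The current records are $\Omega(n^{3/4})$ and $n-\Omega(n^{4/5})$, by Wang and Chen~\cite{WC}.

\paragraph{Our contribution}
We fall short of both conjectures, and we do not improve the exponents $3/4$ and $4/5$ for arbitrary digraphs.
We improve on them in three classes. In the first, we come within a logarithm of the conjectured bound.

\begin{theorem}[Transitive Digraphs]\label{thm:transitive}
Every $n$-vertex vertex-transitive digraph of out-degree $d\ge1$ has a quasi-kernel $Q$ with
\[
|N^+[Q]|\ge \frac{n}{250\ln(2d+1)}.
\]
\end{theorem}

In the second class, we reach the conjectured bound.
The \emph{ball} of a vertex $y$ is $B(y)=N^-[N^-[y]]$.
The \emph{degree} of a vertex is its number of neighbors in the underlying simple graph.
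Let $\Delta$ be the maximum degree. Let $\Delta(v)$ be the largest degree among $v$ and its neighbors, or $1$ if $v$ is isolated.

\begin{theorem}[Expanding Digraphs]\label{thm:expanding}
Let $D$ be an $n$-vertex digraph in which every vertex $y$ satisfies
\[
\sum_{v\in B(y)}\frac1{\Delta(v)}>2\log_2 n .
\]
Then $D$ has a quasi-kernel $Q$ with $|N^+[Q]|\ge (n+|Q|)/2$.
In particular, this holds if $\Delta\ge1$ and every ball has more than $2\Delta\log_2 n$ vertices.
\end{theorem}

For example, suppose that all in-degrees and out-degrees equal $d$, and that any ordered pair of vertices is joined by at most $t$ walks of length two.
Then every ball has at least $d^2/t$ vertices, so the large conjecture holds when $d>4t\log_2 n$.

The third result assumes only a bound on the number of edges.
It beats $n^{3/4}$ by a polynomial factor for all digraphs with at most $n^{7/4-\varepsilon}$ edges.

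\begin{theorem}[Sparse Digraphs]\label{thm:sparse}
There is a constant $c>0$ such that, for $d\ge1$, every $n$-vertex digraph with at most $dn$ edges has a quasi-kernel $Q$ with
\[
|N^+[Q]|\ge \frac{c\,n}{d^{1/3}\ln^{4/3}(2d)}.
\]
\end{theorem}

These theorems have the following consequences for the small conjecture.
Part~(2) concerns digraphs with attached sinks, which are the digraphs used in~\cite{Spiro1,Spiro2} to relate the two conjectures.

\begin{theorem}[Small Quasi-Kernel Conjecture]\label{thm:small}
Let $D$ be a source-free $n$-vertex digraph.
\begin{enumerate}
\item[(1)] If $D$ has maximum out-degree $d$, then it has a quasi-kernel of size at most $n-\frac{c'n}{d^{1/3}\ln^{7/3}(2d)}$, where $c'>0$ is an absolute constant.
\item[(2)] If deleting the sinks of $D$ leaves a vertex-transitive digraph $D_0$ of out-degree $d\ge1$, then $D$ has a quasi-kernel of size at most $n-\frac{n}{250\ln(2d+1)}$.
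If $D_0$ also satisfies the hypothesis of \cref{thm:expanding}, then $D$ has a quasi-kernel of size at most $n/2$.
\end{enumerate}
\end{theorem}

The bounds for large quasi-kernels in~\cite{Rut,Spiro2,WC} all come from the deletion process of Chv\'atal and Lov\'asz.
Our main new idea is to distinguish cases by the sizes of the balls.
If they are small, then \emph{every} maximal quasi-kernel has a large out-neighborhood.
If they are large, then a \emph{random} independent set is a quasi-kernel, and the deletion process is not needed.
In a vertex-transitive digraph all balls have the same size, so one of the two cases applies.

The other proofs owe more to earlier work.
\cref{thm:sparse} adapts the counting argument of Wang and Chen~\cite{WC}, and \cref{thm:small}(1) uses an exchange argument of Spiro~\cite{Spiro2}.

\section{Preliminaries}

We write $V=V(D)$ and identify induced subdigraphs with their vertex sets.
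Neighborhoods are taken in $D$ unless we say otherwise.
Put $N[S]=N^+[S]\cup N^-[S]$ and $N(v)=N[v]\setminus\{v\}$.
We say that $S$ \emph{covers} the vertices of $N^+[S]$.

An independent set is a quasi-kernel exactly when it meets every ball.
Hence an independent superset of a quasi-kernel is again a quasi-kernel, and a maximal quasi-kernel is a maximal independent set.

\paragraph{CL steps}
We use the terminology of~\cite{Rut}.
A \emph{CL step} at an independent set $I\subseteq U$ replaces $U$ by $U\setminus N^+[I]$.
Any set that arises from $V$ by a sequence of CL steps is a \emph{CL subgraph}.
The following lemma goes back to~\cite{CL}; see also~\cite{Rut,Spiro2}.

\begin{lemma}\label{lem:CL}
Suppose that CL steps at $I_1,\dots,I_t$ turn $U$ into $U'$.
Then every quasi-kernel of $U'$ is contained in a quasi-kernel of $U$ that covers $I_1\cup\dots\cup I_t$.
\end{lemma}
\begin{proof}
By induction, it suffices to treat one step at a set $I$.
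Given a quasi-kernel $Q'$ of $U'$, put $Q=Q'\cup(I\setminus N^+(Q'))$.
No edge goes from $I$ to $U'$, so $Q$ is independent.
It covers $I$, and therefore reaches $U\setminus U'$ within two steps. Its subset $Q'$ reaches $U'$.
\end{proof}

\section{Large Quasi-Kernel Conjecture for Expanding and Transitive Digraphs}

We start with small balls, where double counting suffices.

\begin{lemma}\label{lem:smallballs}
Let $D$ be an $n$-vertex digraph with minimum out-degree $\delta$ in which every ball has at most $s$ vertices.
Then every maximal quasi-kernel $Q$ satisfies
\[
|N^+[Q]|\ge\frac{\delta+1}{s+\delta+1}\,n .
\]
\end{lemma}
\begin{proof}
Put $S=N^+[Q]$ and let $v\notin S$.
Since $Q$ is a maximal independent set and does not cover $v$, the vertex $v$ has an out-neighbor $q\in Q$.
Each of the at least $\delta+1$ vertices $x\in N^+[q]$ lies in $S$ and has $v\in B(x)$.
Counting these pairs $(v,x)$ gives $(n-|S|)(\delta+1)\le |S|s$.
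\end{proof}

For large balls, an arbitrary maximal quasi-kernel can be poor, even in a vertex-transitive digraph.
Take as vertices the ordered pairs $(a,b)$ of distinct elements of an $r$-set, with all edges $(a,b)\to(b,c)$.
The pairs with a fixed second coordinate form a maximal quasi-kernel that covers only $2(r-1)=O(\sqrt n)$ vertices.
So in this case we have to choose the quasi-kernel, and we choose it at random.

\paragraph{The random greedy process}
Put $U_0=V$. While $U_{i-1}\ne\emptyset$, pick $v_i\in U_{i-1}$ uniformly at random and put $U_i=U_{i-1}\setminus N[v_i]$.
Let $Q$ be the set of picked vertices, which is a maximal independent set. Define
\[
Y=|N^+(Q)|-|V\setminus N^+[Q]|=2|N^+[Q]|-|Q|-n .
\]
The next lemma is a randomized form of the known greedy argument that some independent set covers half of the vertices~\cite{Spiro1,ALP}.

\begin{lemma}\label{lem:mean}
We have $\E Y\ge0$. Consequently, $\Pr[Y\ge0]\ge1/n$.
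\end{lemma}
\begin{proof}
Let $a_i=|N^+(v_i)\cap U_{i-1}|$ and $b_i=|N^-(v_i)\cap U_{i-1}|$, and put $a_i=b_i=0$ once the process has ended.
Given a non-empty $U_{i-1}$, both have expectation equal to the average out-degree of $U_{i-1}$. Hence $\E a_i=\E b_i$.

The vertices counted by the $a_i$ are distinct members of $N^+(Q)$.
A vertex outside $N^+[Q]$ is removed as an in-neighbor of some $v_i$, so it is counted by $b_i$.
Thus $Y\ge\sum_{i=1}^n(a_i-b_i)$, and $\E Y\ge0$.

Finally, $Y$ is an integer with $Y\le n-1$.
Writing $\pi=\Pr[Y\ge0]$, we get $0\le \pi(n-1)-(1-\pi)$, that is, $\pi\ge1/n$.
\end{proof}

For $S\subseteq V$, put $\omega(S)=\sum_{v\in S}1/\Delta(v)$.

\begin{lemma}\label{lem:miss}
Every set $B\subseteq V$ satisfies $\Pr[Q\cap B=\emptyset]\le2^{-\omega(B)}$.
\end{lemma}
\begin{proof}
Put $M_i=2^{\omega(B\setminus U_i)}$ if none of $v_1,\dots,v_i$ lies in $B$, and $M_i=0$ otherwise.
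We keep $M_i$ constant after the process ends. We claim that $(M_i)$ is a supermartingale.

Fix the first $i$ steps, and suppose that $M_i>0$ and $U_i\neq\emptyset$. Let $B_i=B\cap U_i$.
For $u\in U_i\setminus B_i$, let $x_u=\omega(N(u)\cap B_i)$.
Every $v\in N(u)$ has $\Delta(v)\ge|N(u)|$, so $x_u\le1$. Moreover,
\[
\sum_u x_u\le\sum_{v\in B_i}\frac{|N(v)|}{\Delta(v)}\le|B_i|.
\]
Picking a vertex of $B_i$ sends $M_i$ to zero, and picking $u\notin B_i$ multiplies it by $2^{x_u}\le1+x_u$.
The conditional expectation of $M_{i+1}$ is therefore at most
\[
\frac{M_i}{|U_i|}\sum_{u\in U_i\setminus B_i}(1+x_u)\le M_i .
\]
This proves the claim.
We have $M_0=1$, and $M_n=2^{\omega(B)}$ whenever $Q\cap B=\emptyset$. The lemma follows from $\E M_n\le1$.
\end{proof}

We now prove \cref{thm:expanding}.
By \cref{lem:miss}, each ball is missed with probability less than $n^{-2}$.
So $Q$ fails to be a quasi-kernel with probability less than $1/n$.
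By \cref{lem:mean}, some outcome is a quasi-kernel with $Y\ge0$. For this outcome, $|N^+[Q]|\ge(n+|Q|)/2$.

\subsection{Proving a Bound that Depends Only on the Degree}

\cref{lem:smallballs} and \cref{thm:expanding} already give $\Omega(n/\log n)$ for vertex-transitive digraphs.
To replace $\log n$ by $\log d$, we use the symmetric Lov\'asz Local Lemma~\cite{AS} in the following form.
Consider events determined by independent random variables. Suppose that each event has probability at most $\rho$ and shares variables with at most $\Gamma$ events, counting itself.
If $e\rho\Gamma\le1$, then with positive probability none of the events occurs.

\begin{proposition}\label{prop:local}
Let $0<\varepsilon\le1/4$. Let $D$ be an $n$-vertex digraph of maximum degree $\Delta\ge1$ in which every ball has at least $30\varepsilon^{-1}\Delta\ln(\Delta+1)$ vertices.
Then $D$ has a quasi-kernel $Q$ with $|N^+[Q]|\ge(1/2-\varepsilon)n$.
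\end{proposition}
\begin{proof}
Put $p=\varepsilon/\Delta$ and $s=\lceil30\varepsilon^{-1}\Delta\ln(\Delta+1)\rceil$. Then $e^{-ps/3}\le(\Delta+1)^{-10}$.
For each vertex $y$, fix a set $B_y\subseteq B(y)$ of size $s$. In particular, $s\le n$ and $s\le(\Delta+1)^2$.
Partition $V$ into blocks with sizes in $[s,2s)$, and fix a linear order on $V$.

Let $R$ contain each vertex independently with probability $p$.
Call a vertex \emph{free} if it has no earlier neighbor in $R$, and let $J$ be the set of free vertices in $R$. Then $J$ is independent.
We consider two kinds of bad events.

The first kind is that $R$ contains more than a $2p$-fraction of some given block.
By the Chernoff bound, this has probability at most $e^{-ps/3}$.

The second kind is that $J\cap B_y=\emptyset$ for some given $y$.
The number of non-free vertices in $B_y$ is at most $Z=\sum_{u\in R}|N(u)\cap B_y|$.
The numbers $|N(u)\cap B_y|$ are at most $\Delta$, and their sum over all $u\in V$ is at most $\Delta s$.
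Using $2^x\le1+x$ on $[0,1]$, we obtain $\E\,2^{Z/\Delta}\le e^{ps}$.
Since $s/\Delta\ge4ps$, Markov's inequality gives
\[
\Pr[Z\ge s/2]\le e^{ps}\,2^{-2ps}\le e^{-ps/3}.
\]
Now reveal $R$ in the fixed order. Whether a vertex is free is known before its own membership is revealed.
So the probability that $B_y$ has at least $s/2$ free vertices, none of them in $R$, is at most $(1-p)^{s/2}$.
Altogether, $\Pr[J\cap B_y=\emptyset]\le2e^{-ps/3}$.

The event for $y$ is determined by the vertices of $N[B_y]$.
Thus each bad event involves at most $s(\Delta+1)\le(\Delta+1)^3$ vertices.
Each vertex is involved in one event of the first kind and in at most $(\Delta+1)^3$ events of the second kind.
We may therefore take $\rho=2(\Delta+1)^{-10}$ and $\Gamma=2(\Delta+1)^6$, and then $e\rho\Gamma\le4e/16<1$.
Hence there is an independent set $J$ that meets every ball and has $|J|\le2pn$.

Let $U=V\setminus N[J]$.
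If $U$ is non-empty, \cref{lem:mean} applied to $U$ gives an independent set $I\subseteq U$ that covers at least half of $U$. Otherwise put $I=\emptyset$.
Then $Q=J\cup I$ is a quasi-kernel, and
\[
|N^+[Q]|\ge|N^+[J]|+\frac{|U|}2\ge\frac{n-|N^-(J)|}{2}\ge\frac{n-\Delta|J|}2\ge\Big(\frac12-\varepsilon\Big)n. \qedhere
\]
\end{proof}

The next proposition contains \cref{thm:transitive} as the case $K=1$.

\begin{proposition}
Let $D$ be an $n$-vertex digraph in which all in-degrees and out-degrees equal $d\ge1$.
Suppose that $|B(x)|\le K|B(y)|$ for all vertices $x,y$.
Then $D$ has a quasi-kernel $Q$ with $|N^+[Q]|\ge n/(250K\ln(2d+1))$.
\end{proposition}
\begin{proof}
We have $\Delta\le2d$.
If every ball has at least $240d\ln(2d+1)$ vertices, then \cref{prop:local} with $\varepsilon=1/4$ gives $|N^+[Q]|\ge n/4$.
Otherwise every ball has fewer than $240Kd\ln(2d+1)$ vertices, and \cref{lem:smallballs} gives
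\[
|N^+[Q]|\ge\frac{n}{1+240K\ln(2d+1)}\ge\frac{n}{250K\ln(2d+1)}. \qedhere
\]
\end{proof}

\section{Large Quasi-Kernel Conjecture for Sparse Digraphs}

Let $D$ have $n$ vertices and at most $dn$ edges.
Let $A$ be the maximum of $|N^+[Q]|$ over all quasi-kernels $Q$, and put $m=n/A$.
We may assume that $m$ exceeds a large absolute constant. We will show that
\begin{equation}\label{eq:goal}
m^3=O(d\ln^4m).
\end{equation}
This implies $\ln m=O(\ln(2d))$, and hence \cref{thm:sparse}.

The plan is that of Wang and Chen~\cite{WC}: count sequences of CL steps in two ways, after removing vertices of low out-degree, and use out-neighbors to tell the steps apart.
We run it with independent sets of size about $n/d$, and we use a shorter argument for the removal.

We repeatedly use that, for real $0<h\le N$, a set of at most $N$ elements has at most $(eN/h)^h$ subsets of size at most $h$.

\begin{definition}
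An independent set $I$ is \emph{cheap} if $|N^+[I]|\le A$.
\end{definition}

Subsets of cheap sets are cheap, and a CL step at a cheap set deletes at most $A$ vertices.
By \cref{lem:CL}, every quasi-kernel of a CL subgraph is cheap.
The same lemma shows that if we make CL steps at $I_1,\dots,I_t$ starting from a CL subgraph $U$, then some cheap subset of $U$ covers $I_1\cup\dots\cup I_t$.

Put $t=\lfloor m/8\rfloor\ge m/16$ and $q=16n/m^2$.

\begin{lemma}\label{lem:few}
There is a CL subgraph $U_0$ with $|U_0|\ge7n/8$ that has at most $m^{2q}$ cheap subsets. Moreover, $q\ge1$.
\end{lemma}
\begin{proof}
Starting from $V$, make $t$ CL steps, each at a largest cheap subset of the current subgraph.
All subgraphs that occur have at least $n-tA\ge7n/8$ vertices.
The chosen sets are non-empty and disjoint, and one cheap set covers their union.
So one of them has size at most $A/t\le q$, and in particular $q\ge 1$.
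Let $U_0$ be the subgraph in which it was chosen.
Every cheap subset of $U_0$ has size at most $q$, so there are at most $(en/q)^q\le m^{2q}$ of them.
\end{proof}

In the other direction, a sparse set that is hard to cover forces many cheap sets.
This is a version of~\cite[Lemma~3.2]{WC}.

\begin{lemma}\label{lem:many}
Let $U$ be a CL subgraph, let $\emptyset\ne W\subseteq U$, and let $P,z>0$.
Suppose that $W$ spans at most $|W|^2/P$ edges, and that every cheap subset of $U$ covers at most $|W|/z$ vertices of $W$.
Put $k=\lceil P/16\rceil$. Then $U$ has at least $(z/4)^k$ cheap subsets of size at most $k$.
\end{lemma}
\begin{proof}
At least half of the vertices of $W$ have at most $4|W|/P$ neighbors in $W$.
Choose $k$ of these vertices in order, with repetitions allowed, so that no two are adjacent.
Each time, at most $(k-1)\cdot4|W|/P\le|W|/4$ vertices are excluded.
So there are at least $(|W|/4)^k$ such tuples.

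The entries of a tuple form an independent set, and hence are covered by a cheap subset of $U$.
Keeping one covering vertex per entry, we may take this subset to have size at most $k$.
A fixed cheap subset of $U$ covers at most $(|W|/z)^k$ tuples, and the bound follows.
\end{proof}

Put $P_0=48q\ln m$ and $s=n/(80P_0\ln m)=\Theta(m^2/\ln^2m)$.

\begin{lemma}\label{lem:clear}
Let $U\subseteq U_0$ be a CL subgraph, and let $W=\{v\in U:|N^+[v]\cap U|\le s\}$.
Then there is a CL subgraph $U'\subseteq U$ with $|U\setminus U'|\le n/8$ and $|W\cap U'|\le n/m^4$.
\end{lemma}
\begin{proof}
Start with $U'=U$, and suppose that $W'=W\cap U'$ has more than $n/m^4$ vertices.
If \cref{lem:many} applied to $U'$ and $W'$ with $P=P_0$ and $z=8$, then $U'$ would have at least $2^{P_0/16}>m^{2q}$ cheap subsets. This contradicts \cref{lem:few}.
So at least one of the following holds.
\begin{itemize}
\item Some cheap subset of $U'$ covers more than $|W'|/8$ vertices of $W'$.
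\item Some vertex of $W'$ has more than $|W'|/P_0$ out-neighbors in $W'$.
\end{itemize}
Make a CL step at this set or vertex, and repeat.

The size of $W'$ starts at no more than $n$ and exceeds $n/m^4$ before every step.
So there are at most $32\ln m+1$ steps of the first kind, each deleting at most $A$ vertices.
There are at most $4P_0\ln m+1\le5P_0\ln m$ steps of the second kind, each deleting at most $s$ vertices.
Each kind deletes at most $n/16$ vertices in total.
\end{proof}

Put $k=\lceil n/(64d)\rceil$ and
\[
h=\frac{4A\ln m}{s}+\frac{2n}{m^4}=\Theta\Big(\frac{n\ln^3m}{m^3}\Big).
\]
A \emph{tag} for a set $T\subseteq U$ is a set $\Lambda\subseteq N^+[T]\cap U$ of size at most $h$ that meets $N^+[v]$ for every $v\in T$.

\begin{lemma}\label{lem:tags}
Every CL subgraph $U\subseteq U_0$ with $|U|\ge3n/4$ has at least $(m/8)^k$ cheap subsets of size at most $k$ that have a tag.
\end{lemma}
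\begin{proof}
Take $W$ and $U'$ from \cref{lem:clear}. Then $|U'|\ge n/2$.
Apply \cref{lem:many} with $U'$ as both sets, with $P=n/(4d)$ and $z=m/2$.
This gives at least $(m/8)^k$ cheap sets $T\subseteq U'$ of size at most $k$.

Fix one such $T$.
Put each vertex of $N^+[T]\cap U$ into $\Lambda$ independently with probability $4\ln m/s$.
Then add every $v\in T$ for which $N^+[v]$ was missed.
A vertex $v\in T\setminus W$ is added with probability at most $m^{-4}$, and $|T\cap W|\le n/m^4$.
Hence $\E|\Lambda|\le h$, and some outcome is a tag.
\end{proof}

We now prove \eqref{eq:goal}.
Starting from $U_0$, choose $T_i\subseteq U_{i-1}$ as in \cref{lem:tags} and put $U_i=U_{i-1}\setminus N^+[T_i]$, for $i=1,\dots,t$.
This is possible because $|U_i|\ge7n/8-tA\ge3n/4$.
We obtain at least $(m/8)^{kt}$ sequences $(T_1,\dots,T_t)$.

For each sequence, record a cheap set $R\subseteq U_0$ that covers $S=T_1\cup\dots\cup T_t$, the set $S$ itself, and tags $\Lambda_i\subseteq U_{i-1}$ for the sets $T_i$.
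This record determines the sequence.
Indeed, let $v\in T_i$. Then $N^+[v]$ meets $\Lambda_i$.
For $j>i$ we have $\Lambda_j\subseteq U_i$, so $\Lambda_j$ is disjoint from $N^+[v]$.
Thus $i$ is the largest index whose tag meets $N^+[v]$.

There are at most $m^{2q}$ choices for $R$.
Given $R$, the set $S$ is a subset of $N^+[R]$ of size at most $kt$.
Each tag has at most $(en/h)^h\le m^{3h}$ choices. Therefore
\[
\Big(\frac m8\Big)^{kt}\le m^{2q}\cdot\Big(e\max\Big\{1,\frac{A}{kt}\Big\}\Big)^{kt}\cdot m^{3ht}.
\]
Take logarithms, divide by $kt$, and use $k\ge n/(64d)$ and $t\ge m/16$. This yields
\[
\ln\frac m8\le 1+\ln\max\Big\{1,\frac{1024\,d}{m^2}\Big\}+O\Big(\frac{d\ln^4m}{m^3}\Big).
\]
If $d\le m^3/\ln^4m$, then the right side is at most $\ln m-4\ln\ln m+O(1)$, which is impossible for large $m$.
This proves \eqref{eq:goal} and \cref{thm:sparse}.

\section{From the Large to the Small Quasi-Kernel Conjecture}

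It remains to derive the two parts of \cref{thm:small}.

\subsection{Proof of \cref{thm:small}(1)}

Let $Q$ be a quasi-kernel of minimum size, and put $X=N^+(Q)$ and $F=V\setminus N^+[Q]$.
Choose $Q_1\subseteq Q$ with $N^+(Q_1)=X$ and $|Q_1|\le|X|$, and let $Q_2=Q\setminus Q_1$.
The following lemma is taken from the proof of~\cite[Lemma~3.4]{Spiro2}, which builds on~\cite{ALP}.

\begin{lemma}\label{lem:exchange}
Every vertex of $Q_2$ has an in-neighbor in $F$.
If $R$ is a quasi-kernel of $F$, then at most $|F|$ vertices of $Q_2$ are within distance two from $R$.
\end{lemma}
\begin{proof}
A vertex $v\in Q_2$ has an in-neighbor, and this in-neighbor is not in $Q$.
If it were in $X$, then $Q\setminus\{v\}$ would be a smaller quasi-kernel. So it is in $F$.

Let $C$ be the set of vertices of $Q_2$ within distance two from $R$, and put
\[
Q'=R\cup(Q_2\setminus C)\cup(Q_1\setminus N^+(R)).
\]
No edge goes from $Q$ to $F$, so $Q'$ is independent.
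It reaches $F$ and $Q_2$ within two steps. It covers $Q_1$, and hence reaches $X$ within two steps.
So $Q'$ is a quasi-kernel, and minimality of $Q$ gives $|C|\le|R|\le|F|$.
\end{proof}

Put $\theta=c/(d^{1/3}\ln^{4/3}(2d))$, with $c$ from \cref{thm:sparse}.
Every induced subdigraph of $D$ has average out-degree at most $d$, so it has a quasi-kernel that covers at least a $\theta$-fraction of it.
Starting from $F$, make $\ell=\lceil\theta^{-1}\ln d\rceil$ CL steps at such quasi-kernels, stopping early if no vertex remains.
At most $|F|/d$ vertices of $F$ survive, and together they have at most $|F|$ out-neighbors.

By \cref{lem:CL}, each chosen set extends to a quasi-kernel of $F$.
So by \cref{lem:exchange}, the vertices deleted in any one step have at most $|F|$ out-neighbors in $Q_2$.
Every vertex of $Q_2$ has an in-neighbor in $F$, and hence $|Q_2|\le(\ell+1)|F|$. Therefore
\[
n=|Q_1|+|Q_2|+|X|+|F|\le(\ell+2)(|X|+|F|)=(\ell+2)(n-|Q|).
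\]
Since $\ell+2=O(d^{1/3}\ln^{7/3}(2d))$, this proves part~(1).

\subsection{Proof of \cref{thm:small}(2)}

Let $D_0$ have $n_0$ vertices, and suppose that it has a quasi-kernel covering at least $\theta n_0$ of them, where $\theta\le1/2$.
Let $Q_0$ be the image of this quasi-kernel under a uniformly random automorphism of $D_0$.
By transitivity, $Q_0$ covers each vertex of $D_0$ with probability at least $\theta$.
All in-degrees and out-degrees of $D_0$ equal $d\ge1$, so counting the edges that leave $Q_0$ gives $|Q_0|\le n_0/2$.

Add to $Q_0$ every sink that has no in-neighbor in $N^+[Q_0]$. The result is a quasi-kernel of $D$.
Each sink has an in-neighbor in $D_0$, so it is added with probability at most $1-\theta$.
The expected size of the quasi-kernel is thus at most
\[
\frac{n_0}2+(1-\theta)(n-n_0)\le(1-\theta)n .
\]
\cref{thm:transitive} allows $\theta=1/(250\ln(2d+1))$, and \cref{thm:expanding}, when it applies, allows $\theta=1/2$. This proves part~(2).

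\end{document}
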